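# A short proof of the gradient estimates for elliptic systems in a narrow region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ju, Li and Xu proved pointwise upper and lower bounds for the gradient of a solution of an elliptic system between two nearly touching surfaces. Their proof, like its later variants, uses a global energy bound followed by an iteration of local energy inequalities. We replace both steps by one test function. The only regularity theorem used is the classical local gradient estimate on a domain of unit size. The argument applies to the region between any two $C^2$ graphs, without convexity.

## 1. Results

### Setting

Write $x=(x',x_n)\in\mathbb R^n$, $n\ge2$. Let $g_-<g_+$ be functions on $\{|x'|<1\}$ with $\|g_+\|_{C^2}+\|g_-\|_{C^2}\le K$. Put
$$
d=g_+-g_-,\qquad \Omega_s=\{x:\ |x'|<s,\ g_-(x')<x_n<g_+(x')\}.
$$
For $\mathbb R^N$-valued functions consider the operator
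$$
Lu=\operatorname{div}(A\nabla u+Bu)+\widetilde B\,\nabla u+Du .
$$
We assume that its coefficients have $C^1(\Omega_1)$ norms at most $K$ and that, for some $\lambda>0$,
$$
\int A\nabla\xi\cdot\nabla\xi\ \ge\ \lambda\int|\nabla\xi|^2\qquad\text{for all }\xi\in H^1_0(\Omega_1;\mathbb R^N).\tag{1}
$$
Let $u\in H^1(\Omega_1;\mathbb R^N)$ be a weak solution of
$$
Lu=0\ \text{ in }\Omega_1,\qquad u(x',g_+(x'))=\Phi(x'),\qquad u(x',g_-(x'))=\Psi(x'),
$$
where $\Phi,\Psi\in C^2$. Set
$$
J=\Phi-\Psi,\qquad M=\|\Phi\|_{C^2}+\|\Psi\|_{C^2}+\|u\|_{L^2(\Omega_1)},\qquad \nu=(-\nabla g_-,1).
$$
Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $n,N,\lambda,K$.

**Theorem 1.** *For every $z\in\Omega_{1/2}$,*
$$
\left|\nabla u(z)-\frac{J(z')}{d(z')}\otimes\nu(z')\right|\le C\left(\frac{|J(z')|}{\sqrt{d(z')}}+M\right).
$$

The setting of Ju, Li and Xu [JLX] is the special case
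$$
g_+=\tfrac\varepsilon2+h_1,\qquad g_-=-\tfrac\varepsilon2+h_2,\qquad \Phi=\varphi(\cdot,g_+),\qquad\Psi=\psi(\cdot,g_-),
$$
with $d(0')=\varepsilon\in(0,1]$ and a quadratic gap:
$$
d(x')\ge c_0(\varepsilon+|x'|^2)\qquad\text{for }|x'|<\tfrac12.\tag{2}
$$
By the chain rule, $M\le C(\|\varphi\|_{C^2}+\|\psi\|_{C^2}+\|u\|_{L^2(\Omega_1)})$.

**Corollary 2** ([JLX, Theorem 1.1]). *In this setting,*
$$
|\nabla u(x)|\le \frac{C}{c_0}\,\frac{|J(x')|}{\varepsilon+|x'|^2}+CM\qquad\text{for }x\in\Omega_{1/2}.\tag{3}
$$
*If $J^l(0')\neq0$ for some component $l$, and $\varepsilon$ is small in the sense that $\varepsilon\le c\,|J(0')|/M$, then*
$$
|\nabla u(0',x_n)|\ge\frac{|J(0')|}{2\varepsilon}\ge\frac{|J^l(0')|}{2\varepsilon}\qquad\text{for }|x_n|<\tfrac\varepsilon2.\tag{4}
$$

Condition (2) and the smallness of $\varepsilon$ are both used in the proof in [JLX], although neither is displayed in the theorem there. Section 4 shows that the theorem is false without them.

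### Previous work

Li, Li, Bao and Yin [LLBY] treated zero boundary data by iterating a Caccioppoli inequality. Bao, Li and Li [BLL] developed this iteration for the Lamé system with rigid inclusions. The proof in [JLX] follows their method. It splits $u$ into $N$ pieces, subtracts from each the linear interpolant of its boundary values, and then proceeds in three stages:

1. It proves a global energy bound, which requires estimates of lateral boundary integrals.
2. It iterates a local energy inequality about $d^{-1/2}$ times, separately for $|x'|\le\sqrt\varepsilon$ and $|x'|>\sqrt\varepsilon$.
3. It applies rescaled local regularity estimates in both regimes.

Zhao [Z] treats gaps comparable to $\varepsilon+|x'|^m$ and adds a correction term to the interpolant. His argument is the most streamlined one I know. It merges the two regimes but keeps all three stages. Y. Li [L] extends the estimates to $C^{1,\gamma}$ boundaries and Hölder coefficients, again by iteration. The iteration is still used in recent work such as [LXY, LLLZ]. I do not reprove the extensions in [Z, L].

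### What is new

The main contribution is the proof. A single test function replaces stages 1 and 2. There is no splitting of $u$, no global energy bound, no iteration, and no case distinction at $|x'|=\sqrt\varepsilon$. The same proof gives Theorem 1 with no assumption on the shape of the gap beyond the $C^2$ bound. For quadratic gaps, its error term is that of [JLX, Lemma 2.3].

The ingredients are classical. The interpolant is the one used in [BLL, JLX], and a neighbourhood adapted to the local gap width is also used in [Z]. Exponentially weighted test functions are associated with Agmon [A]. Subtracting a constant from the exponential, so that it also serves as a cutoff, is a device familiar from off-diagonal estimates, for example in [AHLMT]. Step 1 below is Glaeser's inequality [G], whose proof we include.

## 2. The classical estimate

We use the following interior and boundary estimate, which contains no small parameter.

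**Local estimate.** *Let $Q_s=\{|y'|<s,\ \gamma_-(y')<y_n<\gamma_+(y')\}$, where $\|\gamma_\pm\|_{C^2}\le K'$ and $\gamma_+-\gamma_-\ge1/K'$ on $\{|y'|<1\}$. Let $L$ be an operator of the above form that satisfies (1) on $Q_1$ and whose coefficients have $C^1$ norms at most $K'$. Suppose $w\in H^1(Q_1)$ vanishes on the two graphs and $Lw=f\in L^\infty(Q_1)$. Then $w\in C^1(Q_{1/2})$ and*
$$
\|\nabla w\|_{L^\infty(Q_{1/2})}\le C(n,N,\lambda,K')\big(\|w\|_{L^2(Q_1)}+\|f\|_{L^\infty(Q_1)}\big).
$$

Since (1) implies the Legendre–Hadamard condition, this is the standard local $W^{2,p}$ estimate with $p>n$, or the standard $C^{1,\alpha}$ estimate; see [ADN] and [GM, Chapter 5]. The proof in [JLX] quotes the same estimate.

## 3. Proofs

Fix $z\in\Omega_{1/2}$. Define $r>0$ and the sets $G_s$ by
$$
d(z')=36Kr^2,\qquad G_s=\{x\in\Omega_1:\ |x'-z'|<s\}.
$$
Since $d\le K$, we have $r\le1/6$. Below, $\|\cdot\|$ and $\|\cdot\|_\infty$ are the norms of $L^2(G_r)$ and $L^\infty(G_r)$.

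### Step 1. The thickness of $G_r$ is comparable to $r^2$

The function $d$ is defined and positive on $\{|x'-z'|\le3r\}$. Taylor's formula in the direction $-\nabla d(z')$ gives
$$
0<36Kr^2-3r|\nabla d(z')|+\tfrac92Kr^2,
$$
so $|\nabla d(z')|\le14Kr$. Hence
$$
|\nabla d|\le15Kr\quad\text{and}\quad 21Kr^2\le d\le51Kr^2\qquad\text{for }|x'-z'|<r.\tag{5}
$$
Poincaré's inequality on vertical segments now gives
$$
\|v\|\le Cr^2\|\nabla v\|\qquad\text{for }v\in H_0^1(G_r).\tag{6}
$$

### Step 2. One test function

**Lemma 3.** *If $w\in H^1(G_r)$ vanishes on the top and bottom of $G_r$ and $Lw=f\in L^\infty(G_r)$, then*
$$
|\nabla w(z)|\le C\big(r^2\|f\|_\infty+\|w\|\big).
$$

*Proof.* By (5), the substitution $x=z+r^2y$ turns $G_{r^2}$ into a domain $Q_1$ as in Section 2, with $K'\le C$. It preserves (1). The coefficients become $A,r^2B,r^2\widetilde B,r^4D$, and the right side becomes $r^4f$. The local estimate therefore gives
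$$
|\nabla w(z)|\le C\big(r^{-n-2}\|w\|_{L^2(G_{r^2})}+r^2\|f\|_\infty\big).
$$
So it suffices to prove
$$
\|w\|_{L^2(G_{r^2})}\le Cr^{n+2}\big(r^2\|f\|_\infty+\|w\|\big).\tag{7}
$$

For a number $\theta\in(0,1)$ to be fixed below, put
$$
\tau=e^{-\theta/r},\qquad \eta=e^{-\theta|x'-z'|/r^2}-\tau,\qquad v=\eta w,\qquad P=w\otimes\nabla\eta .
$$
The function $\eta$ is Lipschitz and positive in $G_r$, and it vanishes on $|x'-z'|=r$. Thus $v$ and $\eta v$ belong to $H^1_0(G_r)$. Since $|\nabla\eta|=\theta r^{-2}(\eta+\tau)$ almost everywhere,
$$
r^2|P|=\theta\,(|v|+\tau|w|).\tag{8}
$$

Test $Lw=f$ with $\eta v$. The identities $\eta\nabla w=\nabla v-P$ and $\nabla(\eta v)=\eta(\nabla v+P)$ give
$$
\int\big(A(\nabla v-P)+Bv\big)\cdot(\nabla v+P)-\int\big(\widetilde B(\nabla v-P)+Dv\big)\cdot v=-\int\eta f\cdot v .
$$
By (6), the right side is at most $Cr^2\|\eta f\|\,\|\nabla v\|$. Applying (1) to $v$, extended by zero, and using Young's inequality, we obtain
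$$
\|\nabla v\|\le C\big(\|P\|+\|v\|+r^2\|\eta f\|\big).
$$
Together with (6) and (8), this yields
$$
\|v\|\le C_1\big((\theta+r^2)\|v\|+\tau\|w\|+r^4\|\eta f\|\big),\tag{9}
$$
where $C_1\ge1$ does not depend on $\theta$.

Fix $\theta=1/(4C_1)$. If $r^2>\theta$, then (7) is trivial, because $r$ is bounded below. Otherwise the first term on the right of (9) is at most $\frac12\|v\|$ and can be absorbed. On $G_{r^2}$ we have $\eta+\tau\ge e^{-1}$, so
$$
\|w\|_{L^2(G_{r^2})}\le e\big(\|v\|+\tau\|w\|\big)\le C\big(\tau\|w\|+r^4\|\eta\|\,\|f\|_\infty\big).
$$
Finally, $\tau=e^{-\theta/r}\le Cr^{n+2}$, and by (5),
$$
\|\eta\|^2\le Cr^2\int_{\mathbb R^{n-1}}e^{-2\theta|y'|/r^2}\,dy'\le Cr^{2n}.
$$
This proves (7). ∎

### Step 3. Proof of Theorem 1

Interpolate the boundary values linearly in $x_n$:
$$
U=\Psi+tq,\qquad\text{where}\quad t=x_n-g_-(x'),\quad q=J/d .
$$
Then $U=u$ on the top and bottom. Also $|U|\le M$, because $U$ is a convex combination of $\Phi$ and $\Psi$.

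Put $E=M+|J(z')|/r$. On $G_r$ we have $|J|\le|J(z')|+Mr=Er$, while $|\nabla J|$ and $|\nabla^2J|$ are at most $E$. By (5), $|\nabla^k(1/d)|\le Cr^{-2-k}$ for $k=0,1,2$. The product rule gives
$$
|\nabla^kq|\le CEr^{-1-k}\qquad(k=0,1,2).
$$
Moreover $0<t\le Cr^2$, $\nabla t=\nu$, and $|\nabla t|+|\nabla^2t|\le C$. Hence on $G_r$,
$$
|\nabla U-q\otimes\nu|=|\nabla\Psi+t\nabla q|\le CE\tag{10}
$$
and
$$
|\nabla^2U|\le C\big(M+|q|+|\nabla q|+r^2|\nabla^2q|\big)\le CEr^{-2}.
$$
It follows that $|LU|\le C(|U|+|\nabla U|+|\nabla^2U|)\le CEr^{-2}$.

Apply Lemma 3 to $w=u-U$, for which $f=-LU$ and $\|w\|\le CM$. It gives $|\nabla w(z)|\le CE$. By (10),
$$
|\nabla u(z)-q(z')\otimes\nu(z')|\le CE.
$$
Since $1/r=6\sqrt{K/d(z')}$, this is Theorem 1. ∎

### Proof of Corollary 2

As $d\le K$ and $|\nu|\le C$, Theorem 1 gives $|\nabla u|\le C(|J|/d+M)$ in $\Omega_{1/2}$. With (2), this is (3).

Now suppose $\varepsilon\le c|J(0')|/M$. Then also $\varepsilon\le c$, because $|J(0')|\le M$. Since $d(0')=\varepsilon$ and $|\nu|\ge1$, Theorem 1 gives
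$$
|\nabla u(0',x_n)|\ge\frac{|J(0')|}{\varepsilon}-C\left(\frac{|J(0')|}{\sqrt\varepsilon}+M\right)\ge\big(1-C\sqrt c-Cc\big)\frac{|J(0')|}{\varepsilon}.
$$
Choosing $c$ small proves (4). ∎

## 4. The two conditions implicit in the original statement

This section is not needed for the proof. It explains why Corollary 2 displays two conditions that appear only inside the proof in [JLX].

**The quadratic gap.** The convexity hypothesis printed in [JLX] is $\nabla^2(h_1-h_2)(0')\ge\kappa_0I$, with $h_i(0')=0$ and $\nabla h_i(0')=0$. Inequality (2) is asserted just before their Lemma 2.2.

If the Hessian bound holds throughout the ball, then (2) holds with $c_0=\min(1,\kappa_0/2)$. If it holds only at the origin and $h_1>h_2$ away from the origin, then (2) holds with $c_0$ depending on $h_1-h_2$ but not on $\varepsilon$. The condition at the origin alone does not exclude a second near-contact. For example, $h_2=0$ and $h_1=|x'|^2(1-16|x'|^2)^2$ give $d=\varepsilon$ on $|x'|=1/4$.

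In fact, (2) is necessary for the upper bound. Let $u$ be the harmonic function equal to $(x_n-g_-)/d$ on $\partial\Omega_1$. Then $J=1$ and $0\le u\le1$, so $M\le C$. By the mean value theorem, the vertical segment over $x'$ contains a point where $|\nabla u|\ge1/d(x')$. A bound of the form (3) therefore forces $1/d(x')\le C'/(\varepsilon+|x'|^2)$, which is (2). Thus Corollary 2 covers every geometry of [JLX] in which the asserted upper bound is true. In the remaining geometries, Theorem 1 gives that bound with $d(x')$ in place of $\varepsilon+|x'|^2$.

**Smallness of $\varepsilon$ in the lower bound.** The argument in [JLX, Lemmas 2.2 and 2.3] is carried out for sufficiently small $\varepsilon$. For the lower bound, the threshold must involve the size of the jump. Indeed, take the harmonic function
$$
u=x_n^3-3x_1^2x_n
$$
with its own boundary values. For every $\varepsilon>0$ it has $J(0')=\varepsilon^3/4\ne0$, yet $\nabla u(0)=0$.

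Corollary 2 supplies the explicit threshold $\varepsilon\le c|J(0')|/M$. In particular, (4) holds for all small $\varepsilon$ whenever $M$ stays bounded and $|J(0')|$ stays bounded away from zero. The upper bound (3) needs no such threshold.
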